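\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\mm}{\mathfrak{m}}
\allowdisplaybreaks

\title[Square-root lower bounds for the discrepancy of $(P(m_n)\alpha)_{n\geq 1}$]
{\bf Square-root lower bounds for the discrepancy of sequences
$\left(P(m_n)\alpha\right)_{n \geq 1}$ modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P\in\Z[x]$ have degree $d\geq 2$, and let $(m_n)_{n\geq1}$ be a sequence of distinct integers of at most polynomial growth. Aistleitner and Larcher proved that for almost all $\alpha$ the discrepancy of $(\{P(m_n)\alpha\})_{n\geq1}$ satisfies $ND_N\geq N^{1/2-\ve}$ infinitely often, and asked whether the loss $N^{\ve}$ can be reduced to a logarithmic one. We prove that $\limsup \sqrt N D_N\geq 1/2$ almost everywhere, so that there is no loss at all, for every $P$ under a mild regularity condition on the size of $m_n$, and for $P(x)=x^d$, $d\geq3$, without this condition. In full generality we prove that $ND_N\geq \sqrt N(\log N)^{-3/2-\ve}$ for \emph{all} sufficiently large $N$, which answers their question.
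\end{abstract}

\maketitle

\section{Introduction} \label{sect_1}

This paper is concerned with the irregularities of distribution of the fractional parts $x_n=\{a_n\alpha\}$, where the integers $a_n$ are values of a fixed polynomial and $\alpha$ is typical in the sense of Lebesgue measure. We measure these irregularities by the discrepancy
$$
D_N=\sup_{0\leq a<b\leq1}\left|\frac{\#\{n\leq N:~x_n\in[a,b)\}}{N}-(b-a)\right|.
$$
By a theorem of R.C. Baker~\cite{baker}, every strictly increasing sequence of positive integers $a_n$ satisfies
\begin{equation}\label{baker}
ND_N=\mathcal O\left(\sqrt N(\log N)^{3/2+\ve}\right)
\end{equation}
for almost all $\alpha$. The example $a_n=n$ shows that a lower bound of comparable size must depend on the arithmetic of the sequence.

Let $P\in\Z[x]$ have degree $d\geq2$, and let $m_1,m_2,\dots$ be distinct integers such that, for some $t$,
\begin{equation}\label{growth}
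|m_n|\leq n^t\qquad\text{for all large $n$.}
\end{equation}
Aistleitner and Larcher~\cite[Theorem 1]{AL} showed that for $a_n=P(m_n)$ and almost all $\alpha$,
\begin{equation}\label{AL}
ND_N\geq N^{1/2-\ve}\qquad\text{for infinitely many $N$,}
\end{equation}
and they raised the problem of replacing $N^{\ve}$ by logarithmic terms. Their later approach through additive energy~\cite{AL2} has the same loss.

More is known when $m_n=n$. For $a_n=n^2$, the work of Fiedler, Jurkat and K\"orner~\cite{fjk} gives $ND_N=\Omega(\sqrt N(\log N)^{1/4})$. For $a_n=n^d$, Chen, Kerr, Maynard and Shparlinski~\cite{ckms} proved that the Weyl sum, and hence $ND_N$, exceeds $c\sqrt N$ infinitely often, for almost all $\alpha$ if $d=3$ or $d\geq5$, and on a set of positive measure if $d=4$. For $a_n=P(n)$, the theorem of Aistleitner and Yesha~\cite{AY} on the number variance implies that for almost all $\alpha$ we have $ND_N\geq\sqrt N(\log N)^{-C}$ for some constant $C$ and all large $N$. For sparse sequences $(m_n)_{n\geq1}$ in general, we have found no improvement of~\eqref{AL} in the literature.\\

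We call $(m_n)_{n\geq1}$ \emph{regular} if $|m_n|\asymp\varphi(n)$ for large $n$, where $\varphi$ is a positive non-decreasing function for which there are positive integers $N_k$ and a constant $B$ with
\begin{equation}\label{regular}
N_{k+1}\geq2N_k,\qquad \varphi(N_{k+1})\geq2\varphi(N_k),\qquad N_k\leq B^k\qquad(k\geq1).
\end{equation}
This condition concerns only the order of magnitude of $m_n$. Our main result is the following.

\begin{theorem}\label{th_1}
Let $P\in\Z[x]$ have degree $d\geq2$, and let $(m_n)_{n\geq1}$ be a sequence of distinct integers satisfying~\eqref{growth}. Assume that
\begin{itemize}
\item[(a)] the sequence $(m_n)_{n\geq1}$ is regular, or
\item[(b)] $P=aQ^\nu+b$ with $Q\in\Z[x]$ and integers $a,b$ and $\nu\geq3$.
\end{itemize}
Then for almost all $\alpha$ the discrepancy of $(\{P(m_n)\alpha\})_{n\geq1}$ satisfies
$$
\limsup_{N\to\infty}\frac{ND_N}{\sqrt N}\geq\frac12.
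$$
\end{theorem}

If $\liminf\varphi(2n)/\varphi(n)>1$, then~\eqref{regular} holds for a geometric progression $N_k$. It also holds if $\varphi(2n)\ll\varphi(n)$. In that case, let $N_{k+1}$ be the least integer satisfying the first two inequalities. Then $\varphi(N_{k+1})\ll\varphi(N_k)$, while $N_k\ll\varphi(N_k)$ because the $m_n$ are distinct. This gives the following corollary.

\begin{corollary}\label{co_1}
Let $P\in\Z[x]$ have degree $d\geq2$, and let the $m_n$ be distinct integers satisfying~\eqref{growth}. Then $\limsup\sqrt ND_N\geq1/2$ for almost all $\alpha$ in each of the following cases:
\begin{itemize}
\item $P(x)=x^d$ with $d\geq3$;
\item $|m_n|\asymp n^{u}(\log n)^{u'}$ for some real numbers $u,u'$;
\item $(m_n)_{n\geq1}$ is increasing, and $\limsup m_{2n}/m_n<\infty$ or $\liminf m_{2n}/m_n>1$.
\end{itemize}
\end{corollary}

For every $P$ this covers the primes, Beatty and Piatetski-Shapiro sequences, and all increasing convex sequences of polynomial growth. The next theorem needs neither (a) nor (b), nor even~\eqref{growth}, and it gives a lower bound for every large $N$.

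\begin{theorem}\label{th_2}
Let $P\in\Z[x]$ have degree $d\geq2$, let $(m_n)_{n\geq1}$ be any sequence of distinct integers, and put $L_N=\log(2+\max_{n\leq2N}|m_n|)$. Then for almost all $\alpha$ and every $\ve>0$ the discrepancy of $(\{P(m_n)\alpha\})_{n\geq1}$ satisfies
$$
ND_N\geq\frac{\sqrt N}{L_N^{1+\ve}\sqrt{\log N}}\quad\text{for all large $N$,}
\qquad
ND_N\geq\frac{\sqrt N}{L_N^{1+\ve}}\quad\text{for infinitely many $N$.}
$$
In particular, if~\eqref{growth} holds, then $ND_N\geq\sqrt N(\log N)^{-3/2-\ve}$ for all large $N$.
\end{theorem}

This solves the problem from~\cite{AL} under the original hypotheses. For increasing $m_n$ of polynomial growth, \eqref{baker} and Theorem~\ref{th_2} place $ND_N$ within a factor $(\log N)^{3/2+\ve}$ of $\sqrt N$ for all large $N$. Moreover, the inequality in~\eqref{AL} holds for all large $N$ as long as $|m_n|\leq\exp(n^{o(1)})$.\\

We deduce Theorem~\ref{th_1} from a result on the exponential sums
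$$
S_N(\alpha)=\sum_{n\leq N}e(P(m_n)\alpha),\qquad e(x)=e^{2\pi ix}.
$$

\begin{theorem}\label{th_3}
Under the assumptions of Theorem~\ref{th_1}, let $c_1,\dots,c_H\geq0$. Then for almost all $\alpha$,
$$
\limsup_{N\to\infty}\frac1N\sum_{u=1}^Hc_u|S_N(u\alpha)|^2\geq\sum_{u=1}^Hc_u.
$$
In particular, $\limsup|S_N(\alpha)|/\sqrt N\geq1$ almost everywhere.
\end{theorem}

The arithmetic input is an auxiliary estimate for the additive energy of sets of polynomial values. It gives extra weight to small differences, and to differences with many representations.

\begin{theorem}\label{th_4}
Let $P\in\Z[x]$ be monic of degree $d\geq2$, let $Y\geq Y_0(P)$, and let $M\subset[Y,2Y]$ be a set of integers. Put
$$
R(h)=\{(x,y)\in M^2:~P(x)-P(y)=h\},\qquad r(h)=|R(h)|.
$$
Then
\begin{equation}\label{small}
\sum_{h\neq0}r(h)^2\left(1+\log^+\frac{Y^d}{|h|}\right)\ll_P|M|^2\log Y.
\end{equation}
Suppose further that $\mathcal P$ is a set of primes with $\sum_{p\in\mathcal P,\,p\leq X}\frac{\log p}p\geq\gamma\log X-\mathcal O(1)$ for some $\gamma>0$, and that for $p\in\mathcal P$ and $x,z\in M$ the congruence $P(x)\equiv P(z)\pmod p$ implies $x\equiv z\pmod p$. Then, for some $C=C(\mathcal P,P)>0$,
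\begin{equation}\label{popular}
\sum_{h\neq0}r(h)^2\left(1+\log^+\frac{r(h)}{(\log Y)^C}\right)\ll_{P,\mathcal P}|M|^2\log Y.
\end{equation}
\end{theorem}

Finally, the order $\sqrt N$ in Theorem~\ref{th_1} cannot be increased by more than a factor $\sqrt{\log\log N}$, for any polynomial.

\begin{theorem}\label{th_5}
For every $P\in\Z[x]$ of degree $d\geq2$ there are $t\in\mathbb N$ and integers $m_n\in[n^t,(n+1)^t)$ such that for almost all $\alpha$ the discrepancy of $(\{P(m_n)\alpha\})_{n\geq1}$ satisfies $ND_N=\mathcal O(\sqrt{N\log\log N})$.
\end{theorem}

We add some remarks on the method and on what remains open. For $P(x)=x^2$, fourth moment bounds with a logarithmic loss were obtained very recently by Lewko~\cite{lewko}, by Demeter~\cite{demeter}, and by Wang and Xiong~\cite{WX}. The last two papers give the sharp factor $\log Y$ unconditionally, with a saving on short intervals which is close to~\eqref{small} for the squares. From them we take the idea of grouping the solutions of $P(x)-P(y)=P(z)-P(w)$ in two ways, according to $P(x)-P(y)$ and to $P(x)-P(z)$, and of exploiting the positivity of a kernel built from common divisors. Their arguments rest on identities which are special to squares. We use instead the determinant method of Bombieri and Pila~\cite{BP}, in a $p$-adic form (compare Heath-Brown~\cite{HB}) and with all primes at once (compare Salberger~\cite{sal}). The use of the dilates $S_N(u\alpha)$ in the proof of Theorem~\ref{th_2} comes from~\cite{AL}. We control their correlations by the fact that an integer has few large prime factors, as in Gallagher's larger sieve~\cite{gal} and in~\cite{lewko}.

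A fourth moment bound of order $N^2\log N$ only shows that $|S_N|\gg\sqrt N$ on a set of measure $\gg1/\log N$. Along a geometric sequence of values of $N$, these lower bounds just fail to be summable. The weights in~\eqref{small} and~\eqref{popular} provide enough independence between different values of $N$ to make use of this divergence.

We have not been able to prove Theorem~\ref{th_1} when neither (a) nor (b) holds, for instance for $P(x)=x^2$ and irregularly growing $m_n$. In this case Theorem~\ref{th_2} is our best result. We also do not know whether $ND_N=\Omega(\sqrt{N\log\log N})$ holds in the setting of Theorem~\ref{th_1}.\\

Theorem~\ref{th_4} is proved in Section~\ref{sect_2}, and Theorems~\ref{th_3} and~\ref{th_1} in Section~\ref{sect_3}. Sections~\ref{sect_4} and~\ref{sect_5} contain the proofs of Theorems~\ref{th_2} and~\ref{th_5}.

\section{Proof of Theorem~\ref{th_4}} \label{sect_2}

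In this section implied constants may depend on $P$. We take $Y_0$ so large that $P'$ is positive and $\asymp Y^{d-1}$ on $[Y,2Y]$. For $h\neq0$ put $\ell(h)=\log(Y^d/|h|)$. Then for $(x,z)\in R(h)$,
\begin{equation}\label{ell}
\log|x-z|=\log Y-\ell(h)+\mathcal O(1),\qquad -\mathcal O(1)\leq\ell(h)\leq\log Y+\mathcal O(1).
\end{equation}

We first attach a vector to each pair of distinct elements of $M$. Fix a prime $p$, and let $v$ be the $p$-adic valuation, with $v(p)=1$ and $v(0)=\infty$. For $x\in M$ and $\tau\geq0$ write
$$
P(x+X)=P(x)+\sum_{l=1}^dc_l(x)X^l,\qquad \sigma_x(\tau)=\max_{1\leq l\leq d}\frac{\tau-v(c_l(x))}{l}.
$$
Thus $\sigma_x(\tau)$ is the least $\sigma$ such that $v(c_l(x))+l\sigma\geq\tau$ for all $l$. The function $\sigma_x$ is strictly increasing and piecewise linear, and $0\leq\sigma_x(\tau)\leq\tau$ since $c_d=1$. Apart from finitely many rational $\tau$, the maximum is attained at a unique index $\kappa_x(\tau)$, and $\sigma_x'=1/\kappa_x$. Since $c_1=P'$, we have
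\begin{equation}\label{unram}
\kappa_x(\tau)=1\qquad\text{for }\tau>2v(P'(x)).
\end{equation}

Write $x\sim_\tau z$ if $v(x-z)\geq\sigma_x(\tau)$. In this case $v(P(x)-P(z))\geq\tau$, and the formula $c_l(z)=\sum_{j\geq l}\binom jlc_j(x)(z-x)^{j-l}$ shows that $\sigma_z(\tau)\leq\sigma_x(\tau)$. Hence $z\sim_\tau x$ and $\sigma_z(\tau)=\sigma_x(\tau)$. So $\sim_\tau$ is an equivalence relation, which becomes finer as $\tau$ increases. For $x\neq z$ define
$$
\chi_{x,z}(p,\tau)=\begin{cases}1/\kappa_x(\tau)&\text{if }x\sim_\tau z,\\0&\text{otherwise.}\end{cases}
$$
This function vanishes for $\tau>v(P(x)-P(z))$, and its integral over $\tau>0$ equals $v(x-z)$. We use the inner product
$$
\langle f,g\rangle=\sum_p\log p\int_0^\infty f(p,\tau)g(p,\tau)\,d\tau,
$$
and we let $\mathbf 1_h$ be the indicator function of the set of $(p,\tau)$ with $\tau\leq v_p(h)$. For $h\neq0$ and $(x,z)\in R(h)$ we then have
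\begin{equation}\label{products}
0\leq\chi_{x,z}\leq\mathbf 1_h,\qquad\langle\chi_{x,z},\mathbf 1_h\rangle=\log|x-z|,\qquad\langle\mathbf 1_h,\mathbf 1_h\rangle=\log|h|.
\end{equation}
One may think of $\langle\chi_{x,z},\chi_{y,w}\rangle$ as $\log\gcd(x-z,y-w)$, with a correction at the primes dividing $P'(x)P'(y)$.

\begin{lemma}\label{le_1}
Let $(x_1,y_1),\dots,(x_s,y_s)$ be distinct elements of $R(h)$, let $f_1,\dots,f_s\in\Z[X_1,X_2]$, and put $\Delta=\det(f_j(x_i,y_i))_{i,j}$. Then for every prime $p$,
$$
v(\Delta)\geq\sum_{i<j}\int_0^\infty\chi_{x_i,x_j}(p,\tau)\chi_{y_i,y_j}(p,\tau)\,d\tau-2\sum_{i}v\big(P'(x_i)P'(y_i)\big).
$$
\end{lemma}

\begin{proof}
The $x_i$ are distinct, and so are the $y_i$. Choose $T\in\mathbb N$ such that all discontinuities of the functions $\kappa_{x_i},\kappa_{y_i},\chi_{x_i,x_j}(p,\cdot),\chi_{y_i,y_j}(p,\cdot)$ lie in $T^{-1}\Z$. Let $\oo=\Z_p[p^{1/(Td!)}]$. This is a discrete valuation ring, whose maximal ideal we call $\mm$.

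For a submodule $A\subset\oo^n$ of rank $n$, let $\delta(A)\geq0$ be the valuation of the determinant of a basis. Equivalently, $\delta(A)$ is the least valuation of a determinant formed from $n$ members of any given spanning set. The function $\delta$ is additive on direct sums, and it does not increase when $A$ is enlarged.

For $0\leq\tau\in T^{-1}\Z$, let $\Pi_\tau$ be the partition of $\{1,\dots,s\}$ in which $i,j$ belong to the same class if $x_i\sim_\tau x_j$ and $y_i\sim_\tau y_j$. Let $S$ be a non-empty subset of a class, and let $(x,y)$ be one of the points indexed by $S$. Define $A_\tau(S)$ as the $\oo$-subalgebra of $\oo^S$, with pointwise operations, generated by $1$ and the two functions
$$
\xi(i)=p^{-\sigma_x(\tau)}(x_i-x),\qquad\eta(i)=p^{-\sigma_y(\tau)}(y_i-y).
$$
It has full rank because $\xi$ is injective. Another choice of $(x,y)$ only adds constants from $\oo$ to $\xi$ and $\eta$, so it gives the same algebra. Put $\delta(\tau)=\sum_{S\in\Pi_\tau}\delta(A_\tau(S))$. The partition $\Pi_0$ has a single class, and the corresponding algebra contains the columns of our determinant. Therefore $v(\Delta)\geq\delta(0)$.

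Let $\tau'=\tau+1/T$. Restricting functions to the classes of the finer partition gives
\begin{equation}\label{split}
\delta(\tau)\geq\sum_{S\in\Pi_{\tau'}}\delta(A_\tau(S)).
\end{equation}
Fix $S\in\Pi_{\tau'}$, put $n=|S|$ and $A=A_\tau(S)$, and let $\kappa,\kappa'$ be the values of $\kappa_x,\kappa_y$ on $(\tau,\tau')$. These values are the same for all points indexed by $S$. Since all our points lie in $R(h)$, we may define
$$
\theta(i)=p^{-\tau}(P(x_i)-P(x))=p^{-\tau}(P(y_i)-P(y)).
$$
Then $\theta=\sum_lb_l\xi^l$, where $b_l=c_l(x)p^{l\sigma_x(\tau)-\tau}\in\oo$. The index $\kappa$ is the smallest one attaining the maximum in $\sigma_x(\tau)$, so $b_\kappa$ is a unit and $b_l\in\mm$ for $l<\kappa$. As $\sigma_x(\tau')>\sigma_x(\tau)$, all values of $\xi$ on $S$ lie in $\mm$. The relation $\prod_{i\in S}(\xi-\xi(i))=0$ now shows that $\xi$ is nilpotent in $\bar A=A/\mm A$. Consequently, in $\bar A$ the element $\theta$ is nilpotent and equals $\xi^\kappa$ times a unit. In the same way it equals $\eta^{\kappa'}$ times a unit.

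It follows that $\bar A/\theta\bar A$ is spanned by the $\xi^a\eta^b$ with $a<\kappa$, $b<\kappa'$. Hence $\bar A$, and by Nakayama's lemma also $A$, is spanned by
$$
\theta^l\xi^a\eta^b,\qquad l\geq0,\quad0\leq a<\kappa,\quad0\leq b<\kappa'.
$$
The functions $\xi$, $\eta$ and $p^{-1/T}\theta$ belong to $A_{\tau'}(S)$. Thus for each $l$ we have listed $\kappa\kappa'$ generators, all lying in $p^{l/T}A_{\tau'}(S)$, and so
$$
\delta(A)-\delta(A_{\tau'}(S))\geq\frac1T\sum_{i=0}^{n-1}\left\lfloor\frac i{\kappa\kappa'}\right\rfloor\geq\frac1T\left(\frac1{\kappa\kappa'}\binom n2-n\,\mathbf 1_{\{\kappa\kappa'>1\}}\right).
$$
Summing over $S$ and using~\eqref{split}, we obtain
$$
\delta(\tau)-\delta(\tau')\geq\int_\tau^{\tau'}\Big(\sum_{i<j}\chi_{x_i,x_j}(p,u)\chi_{y_i,y_j}(p,u)-\#\{i:~\kappa_{x_i}(u)\kappa_{y_i}(u)>1\}\Big)\,du.
$$
The lemma follows by summing over $\tau$ and using~\eqref{unram} and $\delta\geq0$.
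\end{proof}

\begin{lemma}\label{le_2}
For every $h\neq0$,
$$
\sum_{\substack{(x,y),(z,w)\in R(h)\\x\neq z}}\left(\langle\chi_{x,z},\chi_{y,w}\rangle+\log\frac Y{|x-z|}-\frac{\log Y}d\right)\leq\mathcal O\left(r(h)^2+r(h)\log Y\right).
$$
\end{lemma}

\begin{proof}
By~\eqref{products} every term is $\mathcal O(\log Y)$, so we may assume $r=r(h)>d^2$. Then $|h|\gg Y^{d-1}$, so for large $Y_0$ the number $h$ is not a difference of two critical values of $P$. The curve $P(X_1)-P(X_2)=h$ therefore has no singular affine point. It has $d$ distinct points at infinity, so its projective closure is smooth, and hence irreducible.

Choose the integer $D$ with $dD<r\leq dD+d$. Let $f_1,\dots,f_s$ be the monomials $X_1^aX_2^b$ with $b<d$ and $a+b\leq D$. Then $s=r+\mathcal O(1)$, and the sum $\Sigma$ of their degrees satisfies
$$
\Sigma\leq\frac{dD(D+1)}2=\frac1d\binom s2+\mathcal O(s).
$$
A non-trivial linear combination of the $f_j$ has degree less than $d$ in $X_2$, so it is not divisible by $P(X_1)-P(X_2)-h$. By B\'ezout's theorem it vanishes at no more than $dD<r$ points of $R(h)$. Hence there are $s$ points $(x_i,y_i)\in R(h)$ with $\Delta=\det(f_j(x_i,y_i))\neq0$. Multiplying the inequality of Lemma~\ref{le_1} by $\log p$ and summing over $p$ gives
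\begin{equation}\label{lower}
\log|\Delta|\geq\sum_{i<j}\langle\chi_{x_i,x_j},\chi_{y_i,y_j}\rangle-\mathcal O(s\log Y).
\end{equation}

Let $J$ be the interval spanned by the $x_i$. For $x\in J$ define $y(x)\in[Y,2Y]$ by $P(y(x))=P(x)-h$. As $Y\to\infty$, the polynomials $Y^{-d}P(Yu)$ converge locally uniformly to $u^d$, whose derivative does not vanish on $[1,2]$. By the inverse function theorem there is thus a constant $c=c(P)\in(0,1)$ such that $y(x)$ extends holomorphically, with $|y(x)|\leq3Y$, to the disc of radius $cY$ around any point of $J$. By Cauchy's estimate, a divided difference of order $l$ of $f_j(x,y(x))$ at points of $J$ is at most $(3Y)^{\deg f_j}(cY)^{-l}$ in absolute value. Newton's interpolation formula expresses $\Delta$ as $\prod_{i<j}(x_j-x_i)$ times a determinant of divided differences of orders $0,\dots,s-1$. Therefore
$$
|\Delta|\leq s!\,(3Y)^{\Sigma}\prod_{i<j}\frac{|x_i-x_j|}{cY}.
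$$
Comparison with~\eqref{lower} proves the assertion for the pairs formed from the $s$ chosen points. There are $\mathcal O(r)$ other pairs, and they contribute $\mathcal O(r\log Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_4}]
Put $\mathcal E=\sum_{h\neq0}r(h)^2$, and let $\mathcal X$ be the set of $(x,y,z,w)\in M^4$ with
$$
P(x)-P(y)=P(z)-P(w),\qquad x\neq y,\quad x\neq z.
$$
Summing Lemma~\ref{le_2} over all non-zero differences gives a sum over $\mathcal X$ which is at most $\mathcal O(\mathcal E+|M|^2\log Y)$. We regroup this sum according to the other difference,
$$
h=P(x)-P(z)=P(y)-P(w).
$$
Now $(x,z)$ and $(y,w)$ run through the pairs of distinct elements of $R(h)$. Put $\psi_{x,z}=\chi_{x,z}-\frac1d\mathbf 1_h$. By~\eqref{products},
$$
\langle\chi_{x,z},\chi_{y,w}\rangle=\langle\psi_{x,z},\psi_{y,w}\rangle+\frac{\log|x-z|+\log|y-w|}d-\frac{\log|h|}{d^2}.
$$
When we insert~\eqref{ell} and $\log|h|=d\log Y-\ell(h)$, the multiples of $\log Y$ in the summand cancel:
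$$
\langle\chi_{x,z},\chi_{y,w}\rangle+\log\frac Y{|x-z|}-\frac{\log Y}d=\langle\psi_{x,z},\psi_{y,w}\rangle+\left(1-\frac1d\right)^2\ell(h)+\mathcal O(1).
$$
Adding the terms with $(x,z)=(y,w)$ costs $\mathcal O(|M|^2\log Y)$. With $\Psi_h=\sum_{(x,z)\in R(h)}\psi_{x,z}$ we arrive at
\begin{equation}\label{key}
\sum_{h\neq0}\langle\Psi_h,\Psi_h\rangle+\left(1-\frac1d\right)^2\sum_{h\neq0}r(h)^2\ell(h)\leq C_0\left(\mathcal E+|M|^2\log Y\right),
\end{equation}
where $C_0$ depends only on $P$.

Suppose that $M$ has diameter at most $c'Y$, where $c'=c'(P)>0$ is small enough. Then $\ell(h)\geq4(C_0+1)$ whenever $h\neq0$ and $r(h)>0$, and~\eqref{key} gives $\mathcal E\leq C_0|M|^2\log Y$. A general set $M$ is a disjoint union of $\mathcal O(1)$ such sets. Since
\begin{equation}\label{L4}
\Big\|\sum_{m\in M}e(P(m)\,\cdot)\Big\|_4^4=|M|^2+\mathcal E,
\end{equation}
Minkowski's inequality shows that always $\mathcal E\ll|M|^2\log Y$. Inserting this into~\eqref{key} and recalling~\eqref{ell}, we obtain~\eqref{small}, and also
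\begin{equation}\label{bias}
\sum_{h\neq0}\langle\Psi_h,\Psi_h\rangle\ll|M|^2\log Y.
\end{equation}

We turn to~\eqref{popular}. Let $p\in\mathcal P$ divide $h$, and let $(x,z)\in R(h)$. Then $p\mid x-z$ by assumption. For $0<\tau<1$ we therefore have $x\sim_\tau z$, and
$$
\psi_{x,z}(p,\tau)=\frac1{\kappa_x(\tau)}-\frac1d\geq0.
$$
By~\eqref{unram} this value is at least $1/2$ if $p\nmid P'(x)$. Hence~\eqref{bias} implies
\begin{equation}\label{collisions}
\sum_{p\in\mathcal P}\log p~\#\big\{(x,y,z,w)\in\mathcal X:~p\mid x-z,~p\nmid P'(x)P'(y)\big\}\ll|M|^2\log Y.
\end{equation}
We now return to the first grouping. Fix $h=P(x)-P(y)\neq0$, put $r=r(h)$, and let $n_p$ be the number of $(x,y)\in R(h)$ with $p\mid P'(x)P'(y)$. We sort the other $r-n_p$ points by the residue of $x$ modulo $p$. By the Cauchy--Schwarz inequality, at least $(r-n_p)^2/p-r$ ordered pairs of distinct points have the same residue. The contribution of $h$ to~\eqref{collisions} is thus at least
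$$
\sum_{p\in\mathcal P,\,p\leq r}\left(\frac{r^2-2rn_p}p-r\right)\log p\geq r^2\big(\gamma\log r-\mathcal O_{\mathcal P}(\log\log Y)\big).
$$
Here we used $\sum_{p\leq r}\log p\ll r$ and $\sum_{p\mid n}(\log p)/p\ll\log\log(3n)$. The contribution is also non-negative, and~\eqref{popular} follows.
\end{proof}

\section{Proofs of Theorem~\ref{th_3} and Theorem~\ref{th_1}} \label{sect_3}

Let $c$ be the leading coefficient of $P$. For integers $m$ of one fixed sign we can write
\begin{equation}\label{monic}
P(m)=\beta P_0(|cm|),\qquad\beta=\pm c^{1-d},
\end{equation}
where $P_0\in\Z[x]$ is monic of degree $d$. Mean values of periodic functions do not change under $\alpha\mapsto\beta\alpha$. So in moment estimates we may separate the two signs, and then work with a monic polynomial $P_0$ at positive arguments. We write $E_M(\alpha)=\sum_{m\in M}e(P_0(m)\alpha)$.

\begin{lemma}\label{le_3}
Let $M_k$ be finitely many finite sets of sufficiently large positive integers, let $M_{k,j}=M_k\cap[2^j,2^{j+1})$, and let $w_k\geq0$. Then
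$$
\Big\|\sum_kw_k|E_{M_k}|^2\Big\|_2\ll_{P_0}\Big\|\sum_{k,j}w_k|E_{M_{k,j}}|^2\Big\|_2.
$$
\end{lemma}

\begin{proof}
The numbers $P_0(2^j)$, $j\geq j_0$, form a lacunary sequence. If $f_j$ has its frequencies in $[P_0(2^j),P_0(2^{j+1}))$, then the Littlewood--Paley inequality~\cite[Chapter XV]{zyg} states that $\int_0^1|\sum f_j|^4\ll\int_0^1(\sum|f_j|^2)^2$. Apply this to $f_j=\sum_k\epsilon_k\sqrt{w_k}E_{M_{k,j}}$, and average over independent random signs $\epsilon_k$. For vectors $v_k$ in a Hilbert space, the mean of $\|\sum\epsilon_kv_k\|^4$ lies between $(\sum\|v_k\|^2)^2$ and $3(\sum\|v_k\|^2)^2$. Using this on both sides proves the lemma.
\end{proof}

Now assume the hypotheses of Theorem~\ref{th_1}, and fix $\Lambda=2^s$ with an integer $s\geq2$. In case (a) we replace the sequence $(N_k)$ from~\eqref{regular} by $(N_{sk})$. In case (b) we put $N_k=\Lambda^k$. In both cases
$$
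N_k\geq\Lambda N_{k-1},\qquad N_k\geq2^k,\qquad\log N_k\ll k.
$$
In the rest of this section, constants may depend on $P$, on $(m_n)_{n\geq1}$ and on $\Lambda$. Put
$$
I_k=\big\{N_{k-1}<n\leq N_k:~|m_n|>\sqrt{N_k}\big\},\qquad F_k(\alpha)=\frac1{\sqrt{N_k}}\sum_{n\in I_k}e(P(m_n)\alpha).
$$
The next lemma says that suitable averages over $k$ are free of the logarithm in Theorem~\ref{th_4}.

\begin{lemma}\label{le_4}
For every $k_1$ there are finitely many weights $w_k\geq0$, $k\geq k_1$, with $\sum w_k=1$ and
$$
\Big\|\sum_kw_k|F_k|^2\Big\|_2\ll1.
$$
The implied constant does not depend on $k_1$.
\end{lemma}

\begin{proof}
We may treat the positive and the negative $m_n$ separately, since the weights below can be chosen to be the same for both parts. So we keep only the $m_n$ of one sign. In case (a) we use~\eqref{monic} and put $\mu_n=|cm_n|$.

In case (b), let $q$ be an odd prime divisor of $\nu$ if there is one, and let $q=2$ otherwise. Put $P_0(x)=x^q$ and $\mu_n=|Q(m_n)|^{\nu/q}$. For large $n$ we have $P(m_n)=\pm aP_0(\mu_n)+b$ with a fixed sign, and the constant $b$ does not affect $|F_k|$. If $q$ is odd, then $P_0$ is injective modulo every prime $p\equiv2\pmod q$. If $q=2$, then $4\mid\nu$, so the $\mu_n$ are squares, and $P_0$ is injective on the squares modulo every prime $p\equiv3\pmod4$. By Mertens' theorem for arithmetic progressions, \eqref{popular} is therefore available for sets of numbers $\mu_n$.

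In both cases, for large $k$ the set $M_k=\{\mu_n:~n\in I_k\}$ is listed without repetitions and lies in $[2^{k/3},2^{C_1k}]$. Let $M_{k,j}$ be as in Lemma~\ref{le_3}, let $r_{k,j}$ be the function $r$ of Theorem~\ref{th_4} for $P_0$ and $M_{k,j}$, and put
$$
\pi_{k,j}=\frac{|M_{k,j}|}{N_k},\qquad a_{k,j}(h)=\frac{r_{k,j}(h)}{N_k}.
$$
Note that $\sum_j\pi_{k,j}\leq1$. Let $K$ be a large integer. We claim that
\begin{equation}\label{claim}
\sum_{h\neq0}\Big(\sum_{K<k\leq2K}\sum_ja_{k,j}(h)\Big)^2\ll K^2\log K.
\end{equation}
In proving this we only consider pairs $(k,j)$ with $K<k\leq2K$ and $M_{k,j}\neq\emptyset$. For these, $j\ll K$.

\emph{Case (a).} Put $\lambda_{k,j}(h)=1+\log^+(2^{dj}/|h|)$. By~\eqref{small},
\begin{equation}\label{weighted}
\sum_{h\neq0}a_{k,j}(h)^2\lambda_{k,j}(h)\ll K\pi_{k,j}^2.
\end{equation}
For $n\in I_k$ we have $\varphi(N_{k-1})\ll\mu_n\ll\varphi(N_k)$. By~\eqref{regular}, each $j$ therefore occurs with only $\mathcal O(1)$ values of $k$. Also, $a_{k,j}(h)>0$ implies $2^{dj}\gg|h|$. For fixed $h\neq0$, comparison with the harmonic series gives
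$$
\sum_{(k,j):~a_{k,j}(h)>0}\frac1{\lambda_{k,j}(h)}\ll\log K.
$$
By the Cauchy--Schwarz inequality and~\eqref{weighted}, the left-hand side of~\eqref{claim} is $\ll K\log K\sum\pi_{k,j}^2\leq K^2\log K$.

\emph{Case (b).} Put $\lambda_{k,j}(h)=1+\log^+(r_{k,j}(h)/K^{2C})$. Now~\eqref{weighted} holds by~\eqref{popular}. Fix $h\neq0$ with $a^*=\max_{k,j}a_{k,j}(h)>0$, and let $\sum'$ denote summation over the pairs with $a_{k,j}(h)\geq a^*/K^3$. There are $\mathcal O(K^2)$ pairs altogether, so $\sum a_{k,j}(h)\leq2\sum'a_{k,j}(h)$.

Let $k_0$ be the smallest $k$ occurring in $\sum'$. A positive value of $r_{k_0,j}(h)$ is at least $1$, so $N_{k_0}a^*\geq1$. Thus every pair in $\sum'$ satisfies $r_{k,j}(h)\geq N_ka^*K^{-3}\geq2^{k-k_0}K^{-3}$, and
$$
{\sum}'\frac{\pi_{k,j}}{\lambda_{k,j}(h)}\leq\sum_{i=0}^K\frac1{1+\log^+(2^iK^{-2C-3})}\ll\log K.
$$
By the Cauchy--Schwarz inequality and~\eqref{weighted}, the left-hand side of~\eqref{claim} is
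$$
\ll\log K\sum_{k,j}\frac1{\pi_{k,j}}\sum_{h\neq0}a_{k,j}(h)^2\lambda_{k,j}(h)\ll K\log K\sum_{k,j}\pi_{k,j}\leq K^2\log K.
$$

This proves~\eqref{claim}. By Parseval's identity it says that
$$
V_K=\frac1K\sum_{K<k\leq2K}\sum_j\left(\frac{|E_{M_{k,j}}|^2}{N_k}-\pi_{k,j}\right)
$$
satisfies $\|V_K\|_2^2\ll\log K$. All frequencies $h$ of $V_K$ lie in a range $2^{K/3}\leq|h|\leq2^{C_2K}$. Put $K_i=C_3^i$ with a large integer constant $C_3$. Then for large $i$ the functions $V_{K_i}$ are orthogonal to each other and to the constants. Take $i_0$ large, in particular with $K_{i_0}\geq k_1$, put $Z=\sum_{i=i_0}^{3i_0}1/i\geq1$, and define
$$
w_k=\frac1{ZiK_i}\qquad\text{for }K_i<k\leq2K_i,\quad i_0\leq i\leq3i_0.
$$
All other weights are zero. Then $\sum w_k=1$, and
$$
\Big\|\sum_{k,j}\frac{w_k}{N_k}|E_{M_{k,j}}|^2\Big\|_2^2\leq1+\sum_{i=i_0}^{3i_0}\frac{\|V_{K_i}\|_2^2}{Z^2i^2}\ll1+\frac1{Z^2}\sum_{i=i_0}^{3i_0}\frac1i\leq2.
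$$
Lemma~\ref{le_3} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_3}]
We may assume that $\sum c_u=1$. At most $3\sqrt{N_k}$ indices $n$ satisfy $|m_n|\leq\sqrt{N_k}$, and $P$ takes each value at most $d$ times. Hence $\|F_k\|_2^2\geq1-1/\Lambda-o(1)$, and the squared $L^2$ norms of $F_k-(S_{N_k}-S_{N_{k-1}})/\sqrt{N_k}$ are summable. In particular,
\begin{equation}\label{blocks}
F_k=\frac{S_{N_k}-S_{N_{k-1}}}{\sqrt{N_k}}+o(1)\qquad\text{almost everywhere.}
\end{equation}

Let $G=\sum w_k|F_k|^2$ be the function from Lemma~\ref{le_4}, and let $k_1\to\infty$. For fixed $h\neq0$ the equation $P(x)-P(y)=h$ has only finitely many integer solutions, since $x-y$ divides $h$ and $d\geq2$. So the $h$-th Fourier coefficient of $G$ tends to zero. As $G$ stays bounded in $L^2$, it follows that $G-\int_0^1G$ tends weakly to zero in $L^2$. The same is true for $G(u\,\cdot)-\int_0^1G$, for every $u\geq1$. Writing $\Phi_k(\alpha)=\sum_uc_u|F_k(u\alpha)|^2$, we conclude that
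$$
\liminf_{k_1\to\infty}\int_U\sum_kw_k\Phi_k(\alpha)\,d\alpha\geq\left(1-\frac1\Lambda\right)\int_Ud\alpha
$$
for every measurable $U\subset[0,1]$.

If $\limsup\Phi_k<1-1/\Lambda$ held on a set of positive measure, there would be a set $U$ of positive measure, a number $\rho<1-1/\Lambda$ and an index $k_2$ such that $\Phi_k\leq\rho$ on $U$ for all $k\geq k_2$. This contradicts the last inequality. So by~\eqref{blocks} and the triangle inequality, for almost all $\alpha$,
$$
1-\frac1\Lambda\leq\limsup_{k\to\infty}\Phi_k(\alpha)\leq\left(1+\Lambda^{-1/2}\right)^2\limsup_{N\to\infty}\frac1N\sum_uc_u|S_N(u\alpha)|^2.
$$
Letting $\Lambda\to\infty$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_1}]
An arc $[x,x+1/2)$ modulo one is either a subinterval of $[0,1)$ or the complement of one. So the number of points $\{P(m_n)\alpha\}$, $n\leq N$, in this arc differs from $N/2$ by at most $ND_N$. Integrating the square of this difference over $x$ and using Parseval's identity, we get
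\begin{equation}\label{parseval}
(ND_N)^2\geq\frac2{\pi^2}\sum_{u\geq1,~u\text{ odd}}\frac{|S_N(u\alpha)|^2}{u^2}.
\end{equation}
The coefficients $2/(\pi u)^2$ in this series add up to $1/4$. Apply Theorem~\ref{th_3} to the terms with $u\leq H$, and let $H\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{th_2}} \label{sect_4}

\begin{proof}[Proof of Theorem~\ref{th_2}]
Let $k$ be large, and put $L=\log(2+\max_{n\leq2^k}|m_n|)$. Then $k\ll L$, and $L\leq L_N$ for $N>2^{k-1}$. For a set of indices $I\subset[1,2^k]$ write $S_I(\alpha)=\sum_{n\in I}e(P(m_n)\alpha)$. We have $|I|\leq\|S_I\|_2^2\leq d|I|$, and also
\begin{equation}\label{fourth}
\|S_I\|_4^4\ll L|I|^2.
\end{equation}
To see this, remove the $\mathcal O(1)$ terms with small $|m_n|$, separate the signs and use~\eqref{monic}. If $M$ is one of the two resulting sets and $M_j$ are its dyadic pieces, then Lemma~\ref{le_3}, \eqref{L4} and~\eqref{small} give $\|E_M\|_4^2\ll\sum_j\|E_{M_j}\|_4^2\ll\sqrt L\,|M|$.

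Let $L^2\leq H\leq L^4$, let $\mathcal Q$ be the set of primes in $(H,2H]$, and put
$$
T_I(\alpha)=\Big(\frac1{|\mathcal Q|}\sum_{p\in\mathcal Q}|S_I(p\alpha)|^2\Big)^{1/2},\qquad g=|S_I|^2-\|S_I\|_2^2.
$$
The frequencies $h$ of $g$ satisfy $0<|h|\leq e^{\mathcal O(L)}$. The $n$-th Fourier coefficient of $\sum_{p\in\mathcal Q}g(p\,\cdot)$ is $\sum_{p\in\mathcal Q,\,p\mid n}\hat g(n/p)$, and this sum has $\mathcal O(L/\log H)$ non-zero terms. By the Cauchy--Schwarz inequality, \eqref{fourth} and $|\mathcal Q|\asymp H/\log H$, we obtain
\begin{equation}\label{variance}
\big\|T_I^2-\|S_I\|_2^2\big\|_2^2\ll\frac{L}{|\mathcal Q|\log H}\|g\|_2^2\ll\frac{L^2|I|^2}H.
\end{equation}

Fix $l_0\geq1$ with $\sqrt{d+1}\sum_{l>l_0}2^{-l/6}\leq1/4$. Let $\mathcal B_k$ be the set of $\alpha\in[0,1]$ for which at least one of the following inequalities fails:
\begin{align*}
T_{[1,N']}(\alpha)^2&\geq2^{k-2}&&\text{for the multiples $N'$ of $2^{k-l_0}$ in $[2^{k-1},2^k]$,}\\
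T_I(\alpha)^2&\leq(d+1)2^{k-l/3}&&\text{for $I=\big(i2^{k-l},(i+1)2^{k-l}\big]$, \ $l_0<l\leq k$, \ $0\leq i<2^l$.}
\end{align*}
By~\eqref{variance} and Chebyshev's inequality, the measure of $\mathcal B_k$ is
$$
\ll\frac{L^2}H\Big(1+\sum_{l>l_0}2^l\,2^{-4l/3}\Big)\ll\frac{L^2}H.
$$

Let $\alpha\notin\mathcal B_k$ and $2^{k-1}<N\leq2^k$. Then $[1,N]$ is the disjoint union of one of the intervals $[1,N']$ and of at most one interval $I$ for each $l>l_0$. The triangle inequality gives $T_{[1,N]}(\alpha)\geq2^{k/2}/4\geq\sqrt N/4$. By~\eqref{parseval} it follows that
\begin{equation}\label{allN}
(ND_N)^2\gg\frac{|\mathcal Q|N}{H^2}\gg\frac N{H\log L}\qquad\text{for all }N\in(2^{k-1},2^k].
\end{equation}

First take $H=L^2k(\log k)^2$. By the Borel--Cantelli lemma, almost every $\alpha$ lies in only finitely many $\mathcal B_k$, and~\eqref{allN} gives the first assertion. Next take $H=L^2\log k$. The measure of $\mathcal B_k$ still tends to zero, so almost every $\alpha$ lies outside infinitely many $\mathcal B_k$. This gives the second assertion.
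\end{proof}

\section{Proof of Theorem~\ref{th_5}} \label{sect_5}

\begin{proof}[Proof of Theorem~\ref{th_5}]
For almost all $\alpha$, the distance from $q\alpha$ to the nearest integer is $\gg_\alpha q^{-3/2}$ for all $q\geq1$. Fix such an $\alpha$. By Weyl's inequality~\cite[Lemma 2.4]{vau} and the Erd\H os--Tur\'an inequality~\cite[Chapter 2]{knu}, there is $\rho=\rho(d)>0$ such that the points $\{P(m)\alpha\}$, with $m$ running through any $X$ consecutive integers, have discrepancy $\mathcal O_{\alpha,P}(X^{-\rho})$. The position of these integers does not matter, since Weyl's inequality involves only the leading coefficient.

Choose $t$ with $(t-1)\rho\geq2$. Let the $m_n$ be independent random variables, with $m_n$ uniformly distributed on the integers in $[n^t,(n+1)^t)$. The distribution function of $x_n=\{P(m_n)\alpha\}$ differs from the uniform one by $\mathcal O(n^{-2})$. By the quantile transformation we can therefore couple $(x_n)_{n\geq1}$ with independent uniform variables $U_n$ in such a way that $|x_n-U_n|\ll n^{-2}$.

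Moving all points by at most $\ve$ changes their discrepancy by at most $2\ve$. Treating the indices $n\leq N^{1/3}$ trivially, we see that the values of $ND_N$ for $(x_n)_{n\geq1}$ and for $(U_n)_{n\geq1}$ differ by $\mathcal O(N^{1/3})$. For the second sequence, $ND_N=\mathcal O(\sqrt{N\log\log N})$ almost surely by the Chung--Smirnov law~\cite{chung}. Hence the same is true for the first. By Fubini's theorem, almost every realization of $(m_n)_{n\geq1}$ has this property for almost all $\alpha$.
\end{proof}

\end{document}
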